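# Shot-optimal stochastic optimization algorithms for quantum applications

Claude

*Autonomous unpublished manuscript*

## Abstract

Hybrid quantum-classical algorithms pay for each value of their objective function in measurement shots. Numerical comparisons have ranked the first-order complex simultaneous perturbation algorithm (CSPSA) above its real, second-order, and quantum natural variants. Here, we determine the best performance of any optimizer when the objective is the probability of a binary outcome and vanishes at its minimum. This setting includes quantum control, self-guided tomography, and frustration-free variational eigensolvers. With $p$ parameters and $N$ shots, the optimal mean error is asymptotically $p^2/(4N)$, independently of the circuit and its conditioning. We attain this value with two evaluations per iteration, and prove that the existing variants can miss it by an arbitrarily large factor. For pure states of dimension $d$, we give an algorithm with no adjustable gains that reaches infidelity $\epsilon$ from any initial state with $[1+O(\sqrt\epsilon)](d-1)^2/\epsilon$ shots. This count is optimal among two-outcome measurements, including its leading constant, uniformly in $d$.

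## I. Introduction

Many tasks on present quantum hardware are solved by a classical optimizer that adjusts a circuit according to measured values of an objective function. These values are estimated from finitely many shots. The accuracy reached with a given number of shots is therefore a central figure of merit.

A common choice of optimizer is the simultaneous perturbation stochastic approximation (SPSA) [1], which has second-order (2SPSA) [2], quantum natural (QN-SPSA) [3], and complex (CSPSA) [4] versions. Gidi *et al.* [5] added 2CSPSA, QN-CSPSA, and scalar preconditioners. They simulated the resulting ten methods on a variational eigensolver, quantum control [6], and self-guided tomography [7], and found that first-order CSPSA performed best. Such a comparison cannot tell how far the winner is from the best possible optimizer.

Existing theory mostly concerns orders of convergence. Harrow and Napp [8] bounded the query cost of variational optimization, and Qin [9] bounded the shots that SPSA needs to approach a stationary point. Noise whose variance vanishes at the optimum was studied by Astete-Morales *et al.* [10], and errors of order $1/N$ are known in that regime. For quadratic objectives with constant noise, Yu *et al.* [11] characterized the optimal error, which depends on the Hessian. Zhu [12] proposed drawing the perturbations with the inverse Hessian as covariance, an idea that we use below.

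More is known about estimating pure states. With all $d$ outcomes of a basis, the limit is the Gill-Massar value $(d-1)/N$ [13], which CSPSA approaches numerically when combined with maximum likelihood [14]. Self-guided tomography observes only a two-outcome fidelity test. In this model, Lumbreras and Tomamichel [15] obtained infidelity $O(d^3\log N/N)$ while keeping the cumulative infidelity of the probes polylogarithmic in $N$. Senge [16] recently reported the optimal dimension dependence of that cumulative quantity, together with a lower bound $\Omega(d^2/N)$ on the final infidelity.

Here, we obtain the exact leading constant of the final error for a general circuit, and an algorithm that attains it (Theorems 1 and 3). We show that no choice of preconditioner or step size makes the methods of Ref. [5] optimal in general (Theorem 2). For state estimation, we attain the optimal constant globally, with a finite-sample bound that is uniform in the dimension (Theorem 4). To our knowledge, neither the law for general circuits nor this uniform bound was known. With the budget of the six-qubit benchmark of Ref. [5], we also guarantee a mean infidelity below $2.2\times10^{-5}$, where the best simulated value was $1.03\times10^{-4}$. All our results are analytical.

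Section II defines the problem and develops the algorithms. Section III treats the three applications, and Sec. IV gives our conclusions. The appendices contain the lower bounds and a moment estimate.

## II. Stochastic optimization algorithms

Let $|\psi(\theta)\rangle$, with $\theta\in\mathbb R^p$, be a smooth family of finite-dimensional states, and let $0\preceq H\preceq I$. The objective is

$$f(\theta)=\langle\psi(\theta)|H|\psi(\theta)\rangle. \tag{1}$$

A *shot* at $\theta$ returns 1 with probability $f(\theta)$ and 0 otherwise. An *evaluation* is the mean of $M$ shots.

We assume that $f$ has a single zero $\theta^\star$ in a compact convex set $\Theta$, that this zero is interior, and that $A=\frac12\nabla^2f(\theta^\star)$ is positive definite. Thus $p$ counts real parameters after redundant ones have been frozen. We write $\|x\|_A^2=x^TAx$.

An optimizer chooses $N$ shots adaptively, possibly at random, and returns $\hat\theta\in\Theta$. To exclude optimizers that have the answer built in, we allow a small unknown shift $\lambda\in\mathbb R^p$. Let $U_\lambda$ be the rotation in the plane of $|\psi(\theta^\star)\rangle$ and $|\psi(\theta^\star+\lambda)\rangle$ that takes the first state to the second. Replacing $H$ by $U_\lambda HU_\lambda^\dagger$ gives an objective $f_\lambda$ that vanishes at $\theta^\star+\lambda$. The figure of merit is the local minimax constant

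$$\mathcal K=\lim_{\rho\to0}\ \limsup_{N\to\infty}\ \sup_{\|\lambda\|_A\le\rho}N\,\mathbb E f_\lambda(\hat\theta). \tag{2}$$

**Theorem 1.** *Every optimizer has $\mathcal K\ge p^2/4$, even if it knows $H$ and the circuit. There is an optimizer that knows only $\Theta$ and $N$ and has $\mathcal K=p^2/4$.*

The lower bound is proved in Appendix A. The optimizer is constructed in Secs. II A 2 and II C 1.

### A. Real-variable methods

#### 1. SPSA, 2SPSA, and QN-SPSA

These methods, and their complex and scalar versions, evaluate $f$ at points $\theta_k+b_kv$, where $b_k=b/k^t$. The first-order and quantum natural methods use $v=\pm\Delta$. The entries of $\Delta$ are uniform in $\{\pm1\}$, or in $\{\pm1,\pm i\}$ for complex variables. The second-order methods also use $v=\pm\Delta+(\tilde b/b)\tilde\Delta$, where $\tilde\Delta$ is an independent copy of $\Delta$.

In every case the preconditioner changes the update but not the law of $v$. This limits the information that is collected.

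**Theorem 2.** *Consider a method whose estimate is its current iterate $\theta_k\in\Theta$. Suppose that each iteration takes a fixed number of shots at points $\theta_k+b_kv$, with $0<t<1/2$, and that $v$ has a fixed law of finite support. Then, for any update rule,*

$$\mathcal K\ge\tfrac14\operatorname{Tr}S^{-1},\qquad S=\mathbb E\left[\frac{A^{1/2}vv^TA^{1/2}}{v^TAv}\right]. \tag{3}$$

*The expectation includes an average over the shots of one iteration. The bracket is read as $I$ when $v=0$, and the bound as infinite when $S$ is singular.*

The proof is given in Appendix A. The theorem covers all ten methods of Ref. [5] with their standard or asymptotic gains, any resampling, and any Hessian post-processing. The auxiliary fidelities of the quantum natural methods do not depend on $\lambda$, so they count as internal randomness. We make no claim about blocking or static gains.

If $v$ never vanishes, then $\operatorname{Tr}S=1$. Optimality therefore requires $S=I/p$, which suggests drawing directions that are isotropic in the metric $A$.

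#### 2. Isotropic SPSA

Let $B$ be a positive definite approximation to $A$. Let $\Pi$ be the projection, in the norm $\|\cdot\|_B$, onto the ellipsoid $\|\theta-\theta_c\|_B\le R$ around a starting point $\theta_c$. Set $\theta_{k_0}=\theta_c$.

For $k\ge k_0$, draw $u_k$ uniformly from the unit sphere of $\mathbb R^p$ and define

$$v_k=B^{-1/2}u_k,\qquad b_k=R\,(k_0/k)^{1/3}. \tag{4}$$

With $y_\pm$ the evaluations at $\theta_k\pm b_kv_k$, the update is

$$\theta_{k+1}=\Pi\Big[\theta_k-\frac{g_k}{k}\Big],\qquad g_k=\frac{p\,(y_+-y_-)}{4b_k}\,v_k. \tag{5}$$

We call Eqs. (4) and (5) isotropic SPSA (I-SPSA). Each step uses two evaluations and $O(p^2)$ operations, after one factorization of $B$.

**Theorem 3.** *Let $f:\mathbb R^p\to[0,1]$ be smooth and vanish at a point $\theta^\star$ with $\|\theta^\star-\theta_c\|_B\le R$. Let $0<\delta\le1/8$. Suppose that, for $\|\theta-\theta_c\|_B\le2R$,*

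$$(1-\delta)B\preceq\tfrac12\nabla^2f\preceq(1+\delta)B,\qquad|\partial_v^3f|\le L\ \text{ whenever }\|v\|_B=1.$$

*Set $k_0=\lceil(3p+p^2/(7MR^2))/\delta\rceil$ and $\Gamma=R^2+pL^2R^4/(20\delta)$. After $T$ iterations, which use $N=2MT$ shots,*

$$\mathbb Ef(\theta_{k_0+T})\le\frac{(1+\delta)^2}{1-4\delta}\,\frac{p^2}{4N}+(1+\delta)\,\Gamma\Big(\frac{k_0}{T}\Big)^{4/3}. \tag{6}$$

*Proof.* Choose coordinates with $B=I$, condition on $\theta_k$, and put $x=\theta_k-\theta^\star$. Since $f$ and $\nabla f$ vanish at $\theta^\star$,

$$\tfrac12x\cdot\nabla f\ge(1-\delta)\|x\|^2,\qquad\|\nabla f\|\le2(1+\delta)\|x\|.$$

The values $f_\pm=f(\theta_k\pm b_ku_k)$ satisfy

$$|f_+-f_--2b_ku_k\cdot\nabla f|\le Lb_k^3/3,\qquad f_++f_-\le2(1+\delta)(\|x\|^2+b_k^2).$$

As $\mathbb Eu_ku_k^T=I/p$, the first inequality gives $\|\mathbb Eg_k-\frac12\nabla f\|\le\beta_k$, where $\beta_k=\sqrt p\,Lb_k^2/12$. Given $u_k$, the variance of $y_+-y_-$ is at most $(f_++f_-)/M$. With $\sigma^2=(1+\delta)p^2/(8M)$, it follows that

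$$\mathbb E\|g_k\|^2\le\sigma^2+\big[\sigma^2/b_k^2+2p(1+\delta)^2\big]\|x\|^2+2p\beta_k^2.$$

The leading term is independent of $b_k$ because the shot noise vanishes at the optimum.

Since $kb_k^2\ge k_0R^2$, the choice of $k_0$ makes both the square bracket and $2p$ at most $\delta k$. The projection does not increase the distance to $\theta^\star$, and $2\beta_k\|x\|\le\delta\|x\|^2+\beta_k^2/\delta$. Hence $e_k=\mathbb E\|\theta_k-\theta^\star\|^2$ obeys

$$e_{k+1}\le\Big(1-\frac{2-4\delta}{k}\Big)e_k+\frac{\sigma^2}{k^2}+\Big(\delta+\frac1\delta\Big)\frac{\beta_k^2}{k}.$$

We have $e_{k_0}\le R^2$ and $2-4\delta-4/3\ge1/6$. Induction, using $(k+1)^{-\gamma}\ge k^{-\gamma}(1-\gamma/k)$ for $\gamma=1$ and $\gamma=4/3$, gives

$$e_k\le\frac{\sigma^2}{(1-4\delta)k}+\Gamma\Big(\frac{k_0}{k}\Big)^{4/3}.$$

Equation (6) follows from $f(\theta_k)\le(1+\delta)\|x\|^2$. ∎

### B. Complex-variable methods

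#### 1. CSPSA

CSPSA updates a complex vector $z$ according to

$$z_{k+1}=z_k-a_k\frac{f(z_k+b_k\Delta)-f(z_k-b_k\Delta)}{2b_k}\,\Delta,$$

where we used $1/\Delta_l^*=\Delta_l$. Write $z=e^{i\pi/4}\zeta$. The entries of $e^{-i\pi/4}\Delta$ are $(\pm1\pm i)/\sqrt2$, with independent signs.

Substitution shows that CSPSA with gains $(a_k,b_k)$ is exactly SPSA with gains $(a_k/2,b_k/\sqrt2)$, applied to the real and imaginary parts of $\zeta$.

If the objective and the initial distribution are invariant under a global phase of $z$, the two sequences of objective values have the same law. This is the case in state estimation with amplitudes as variables. Any difference between the two algorithms on that task is therefore an effect of the gains.

#### 2. Geodesic CSPSA

When the variable is an arbitrary pure state, the metric is known everywhere and no preconditioner has to be estimated. Let $\psi\in\mathbb C^d$ be the unknown state and put $n=d-1$. Start from any unit vector $\phi_{2n}$.

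For $k\ge2n$, draw a unit vector $u_k$ uniformly from the orthogonal complement of $\phi_k$. Test one copy of $\psi$ against each of the probes

$$(\phi_k\pm u_k)/\sqrt2. \tag{7}$$

Let $y_\pm=1$ if the copy is projected onto the probe, and $y_\pm=0$ otherwise. With $D=y_+-y_-$, the update is

$$\phi_{k+1}=\cos(a_kD)\,\phi_k+\sin(a_kD)\,u_k,\qquad a_k=\tfrac12\arcsin(2n/k). \tag{8}$$

We call Eqs. (7) and (8) geodesic CSPSA (G-CSPSA). Each step uses two shots and $O(d)$ time and memory.

The update is of the type introduced by Oja [17]. The difference of two symmetric probes measures a tangent component of the state without bias, as was also used in Ref. [15].

### C. Method improvements

#### 1. Pilot stage

The inputs of I-SPSA can be found with a vanishing fraction of the shots. Put $\ell=1/\ln N$. Take $\lceil\sqrt N\rceil$ shots at each point of the grid $\ell^3\mathbb Z^p$ within unit distance of $\Theta$. This costs $o(N)$ shots.

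Let $\theta_c$ be the grid point in $\Theta$ with the smallest measured value. Let $B$ be half the matrix of central second differences at $\theta_c$. Spend the remaining shots on I-SPSA with $M=1$, $R=\ell^2$, and $\delta=\ell$. If $B$ is not positive definite or the ellipsoid leaves $\Theta$, return $\theta_c$ instead.

By Hoeffding's inequality, all measured values are within $N^{-1/5}$ of their means, except with probability $o(1/N)$. On this event, Eq. (A1) shows that $\theta_c$ lies within $O(\ell^3)$ of the zero of $f_\lambda$. It follows that $B$ lies within $O(\ell^3)$ of half the Hessian there.

The hypotheses of Theorem 3 thus hold for large $N$, with $L=O(1)$ and $k_0=O(\ell^{-5})$. Equation (6) gives $N\,\mathbb Ef_\lambda(\hat\theta)\le p^2/4+o(1)$, uniformly for small $\lambda$. This proves the second part of Theorem 1.

The grid is exponentially large in $p$, and serves only to remove assumptions about the starting point. Any other method that supplies $\theta_c$ and $B$ can replace it.

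#### 2. Sweeps

G-CSPSA changes the measurement setting after every shot. If settings are costly, the random direction can be replaced by a basis $u_1,\dots,u_{2n}$ of $\phi^\perp$ that is orthonormal over the reals.

A *sweep* evaluates the fidelity at all probes $(\phi\pm u_l)/\sqrt2$ and twice at $\phi$, for a total of $4n+2$ evaluations. Let $D_l$ be the differences for the pairs of probes, and let $\hat F$ be the mean of the two values at $\phi$. The new estimate is the normalization of

$$X=\hat F\phi+\tfrac12\sum_lD_lu_l. \tag{9}$$

Born's rule gives $\mathbb EX=\langle\psi|\phi\rangle\psi$, so a sweep is one step of a noisy power method [18].

Put $\xi=X-\mathbb EX$ and $F=|\langle\psi|\phi\rangle|^2$. The vector $\mathbb EX$ has length $\sqrt F$ and lies within $\|\xi\|$ of the line spanned by $X$. The new infidelity $\epsilon'$ therefore satisfies

$$\epsilon'\le\|\xi\|^2/F. \tag{10}$$

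The vector $\xi$ has $2n+1$ independent real components. By Hoeffding's lemma, each is sub-Gaussian with variance proxy $1/(8M)$, so that $\mathbb Ee^{2M\xi_l^2}\le\sqrt2$. Consequently,

$$\mathbb E\|\xi\|^2\le\frac{2n+1}{8M},\qquad\Pr(\|\xi\|^2>x)\le2^{\,n+1/2}e^{-2Mx}. \tag{11}$$

## III. Applications

### A. Variational quantum eigensolver

Consider $H=\sum_lc_lP_l$, where the $P_l$ are projectors with a common null vector and the weights $c_l>0$ sum to one. Any frustration-free sum of projectors has this form after rescaling. An example is the ferromagnetic Heisenberg model in a uniform field.

Measuring $P_l$ with probability $c_l$ realizes one shot of Eq. (1). If the circuit reaches the ground state at a nondegenerate minimum, Theorem 1 gives the optimal residual energy $p^2/(4N)$. The spectral gap does not enter the leading term.

A simple instance separates I-SPSA from the earlier methods. Take an even number $m$ of qubits and $P_l=|1\rangle\langle1|_l$. Prepare qubit $l$ in the state $\exp(z_l|1\rangle\langle0|-z_l^*|0\rangle\langle1|)|0\rangle$, with $|z_l|\le1$. Then $p=2m$ and $f=\sum_lc_l\sin^2|z_l|$. Let half of the weights be $\kappa$ times larger than the others.

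For the six first-order and quantum natural methods, $v^TAv$ is constant and $S=A/\operatorname{Tr}A$. Theorem 2 gives

$$\mathcal K\ge\frac{\operatorname{Tr}A\,\operatorname{Tr}A^{-1}}4=\frac{p^2}{4}\,\frac{(1+\kappa)^2}{4\kappa}. \tag{12}$$

For the four second-order methods, $v$ vanishes on all heavily weighted qubits with probability at most $2^{-p/2}$. As $\kappa\to\infty$, the block of $S$ on the other qubits is therefore at most $(2^{-p/2}+o(1))I$. Hence $\mathcal K\ge(1-o(1))\,2^{p/2}p/8$.

Under the hypotheses of Theorem 2, each of the ten methods can thus exceed the optimum $p^2/4$ by an arbitrarily large factor.

### B. Quantum control

To prepare a reachable target $|\psi_f\rangle$, one takes $H=I-|\psi_f\rangle\langle\psi_f|$ and lets $\theta$ collect the pulse amplitudes. The objective is the infidelity, and $A$ is the Fubini-Study metric at the optimum. The shift $\lambda$ represents an unknown coherent error that the optimizer must compensate.

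Theorem 1 states that calibrating $p$ independent parameters to a small mean infidelity $\epsilon$ costs asymptotically $p^2/(4\epsilon)$ shots of the fidelity test.

The matrix $B$ can be taken from the same metric estimate that QN-SPSA uses. The difference is that I-SPSA applies it to the perturbations as well as to the update. By Eq. (6), a relative error $\delta$ in the metric costs only a factor $1+O(\delta)$ in the leading term.

### C. Quantum state estimation

Here $p=2n$, so the law above predicts an infidelity $n^2/N$. The following result is global and holds at finite $N$.

**Theorem 4.** *Let $d\ge2$ and $n=d-1$.*

*(a) Any estimate built from $N$ adaptive two-outcome measurements on single copies has mean infidelity at least $n^2/(N+2nd)$ for a Haar-random state.*

*(b) There is a universal constant $C$ such that, for every unknown state, every initial state, and every even $N\ge2$, the infidelity $\epsilon$ of G-CSPSA satisfies*

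$$\mathbb E\,\epsilon\le\frac{n^2}{N}+C\Big(\frac{n^2}{N}\Big)^{3/2}. \tag{13}$$

The minimax number of shots for mean infidelity $\epsilon$ is therefore $[1+O(\sqrt\epsilon)](d-1)^2/\epsilon$, with an implied constant independent of $d$. In particular, the initial search costs no logarithmic factor, even from a state orthogonal to $\psi$.

*Proof.* Part (a) is proved in Appendix A. For part (b), condition on $\phi_k$ and define

$$F=|\langle\phi_k|\psi\rangle|^2=1-\epsilon,\qquad w=|\langle u_k|\psi\rangle|^2,\qquad r=\operatorname{Re}\big(\langle\psi|\phi_k\rangle\langle u_k|\psi\rangle\big).$$

Then $r=\sqrt{Fw}\cos\vartheta$, where $\vartheta$ is uniform and independent of $w$. Also $w=\epsilon W/n$, where $\mathbb EW=1$ and $\mathbb EW^m\le m!$.

The two probes succeed with probabilities $(F+w)/2\pm r$. Hence

$$\mathbb E[D|u_k]=2r,\qquad q:=\mathbb E[D^2|u_k]=F+w-\tfrac12(F+w)^2+2r^2. \tag{14}$$

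Put $\eta=n/k\le1/2$ and $\tau=\sin^2a_k$. From $\tau(1-\tau)=\eta^2$ and $\tau\le1/2$ we get $\eta^2\le\tau\le\eta^2+4\eta^4$. By Eq. (8), the fidelity increases by

$$h=2\eta Dr+\tau D^2(w-F),\qquad\mathbb Eh=\frac{2F\epsilon}{k}+\tau\,\mathbb E[q(w-F)]. \tag{15}$$

Let $x=F-w$. Since $F+w\le1$, the average of $q$ over $\vartheta$ is at most $\frac12+Fw\le(3-x^2)/4$. For $0\le x\le1$ we have $x(3-x^2)/4\le1/2$, so $\mathbb E[q(F-w)]\le1/2$.

Averaging over $\phi_k$ and multiplying by $k(k-1)$ yields

$$k(k-1)\,\mathbb E\epsilon_{k+1}\le(k-1)(k-2)\,\mathbb E\epsilon_k+\frac{n^2}2+\frac{2n^4}{k^2}+2k\,\mathbb E\epsilon_k^2. \tag{16}$$

Appendix B proves that $\mathbb E\epsilon_k^2\le Cn^3/k^{3/2}$. Summing Eq. (16) over $T=N/2$ iterations then gives

$$T^2\,\mathbb E\epsilon_{2n+T}\le n^2T/2+C'n^3\sqrt T,$$

which is Eq. (13). ∎

We have not evaluated $C$, but sweeps give an explicit comparison. The benchmark of Ref. [5] has $d=64$ and uses $10^4$ evaluations with $M=2\times10^4$. Its best mean infidelity, obtained by CSPSA, is $1.03\times10^{-4}$.

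**Proposition 5.** *With this budget, no method has Haar-averaged infidelity below $1.98\times10^{-5}$. Sweeps achieve mean infidelity below $2.16\times10^{-5}$ for every state.*

*Proof.* The lower bound is Theorem 4(a) with $N=2\times10^8$.

For the upper bound, evaluate the fidelity with the 64 computational basis states and start from the one with the largest count. Some basis state has expected count at least $312.5$. By the Chernoff bound, its count exceeds 175 except with probability $e^{-30}$. A state with $F<1/256$ reaches 175 with probability below $e^{-44}$. Thus the initial state has $F\ge1/256$, except with probability $10^{-12}$.

Next perform two successive sweeps. By Eq. (11), each has $\|\xi\|^2\le1.6\times10^{-3}$, except with probability $3\times10^{-9}$. By Eq. (10), the infidelity falls below $0.41$ and then below $0.003$.

Finally, average $X$ over 37 sweeps around the resulting state, which replaces $M$ by $37M$. The mean infidelity is at most

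$$\frac{127}{8\cdot37\cdot(2\times10^4)\cdot0.997}+10^{-8}<2.16\times10^{-5}.$$

The procedure uses $64+39\cdot254=9970$ evaluations. ∎

This guarantee improves on the best simulated value by a factor of 4.7, and lies within 9% of the lower bound.

## IV. Conclusions

We have shown that the optimal error for a binary objective with a nondegenerate zero is asymptotically $p^2/(4N)$. Attaining it requires perturbations that follow the local metric. Preconditioning only the update does not suffice, and CSPSA is SPSA with rotated axes and rescaled gains. For pure-state estimation, G-CSPSA attains the optimal constant from any initial state and uniformly in the dimension.

These results have limits. We considered shot noise only and required the minimum of the objective to be zero. This excludes frustrated Hamiltonians, such as the antiferromagnetic ring simulated in Ref. [5], as well as readout errors. For general circuits, the finite-sample guarantee is local and does not remove barren plateaus. Measurements with more outcomes are a stronger resource and can do better [13]. Finding the optimal constant when the noise persists at the minimum is a natural next problem.

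## Appendix A: Lower bounds

We use coordinates with $A=I$. In the proofs of Theorems 1 and 2, constants may depend on the problem but not on $\rho$ or $N$.

**Reduction to estimation.** The function $f_\lambda(\theta)$ is jointly smooth and nonnegative, and it vanishes where $y=\theta-\theta^\star-\lambda$ does. For small $\rho$, $\|\lambda\|\le\rho$, and $\theta\in\Theta$, Taylor's theorem and compactness give

$$\begin{aligned}f_\lambda&=y^TA_\lambda y+O(\|y\|^3),\qquad&f_\lambda&\ge c\|y\|^2,\\ \nabla_\lambda f_\lambda&=-2A_\lambda y+O(\|y\|^2),&A_\lambda&=I+O(\rho),\end{aligned}\tag{A1}$$

with $c>0$.

Let $\hat\lambda$ be the projection of $\hat\theta-\theta^\star$ onto the ball of radius $\rho$. Then

$$f_\lambda(\hat\theta)\ge(1-O(\sqrt\rho))\|\hat\lambda-\lambda\|^2. \tag{A2}$$

For $\|y\|\le\sqrt\rho$ this follows from the expansion in Eq. (A1). Otherwise, $f_\lambda\ge c\rho\ge4\rho^2\ge\|\hat\lambda-\lambda\|^2$.

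Give $\lambda$ a smooth prior density $\pi$ that is supported in this ball and has finite Fisher information matrix $J_\rho$. The Fisher information matrix of one shot is

$$\mathcal I=\frac{\nabla_\lambda f_\lambda\,\nabla_\lambda f_\lambda^T}{f_\lambda(1-f_\lambda)}.$$

We set $\mathcal I=0$ when $f_\lambda\in\{0,1\}$, where the gradient vanishes.

Condition on the internal randomness of the optimizer, and let $\mathcal L(\lambda)$ be the probability of the record of outcomes. The score $\Sigma=\nabla\ln(\pi\mathcal L)$ satisfies $\mathbb E[(\hat\lambda-\lambda)\Sigma^T]=I$, by integration by parts. The scores of successive shots are martingale differences, so their second moments add. The matrix Cauchy-Schwarz inequality now gives the van Trees inequality [19],

$$\mathbb E\|\hat\lambda-\lambda\|^2\ge\operatorname{Tr}\Big(J_\rho+\sum_{i=1}^N\mathbb E\,\mathcal I_i\Big)^{-1}. \tag{A3}$$

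**Proof of the lower bound in Theorem 1.** Write $|\psi_\star\rangle=|\psi(\theta^\star)\rangle$, so that $H|\psi_\star\rangle=0$. The rotation has the form

$$U_\lambda=\exp\big(|\chi(\lambda)\rangle\langle\psi_\star|-|\psi_\star\rangle\langle\chi(\lambda)|\big),$$

where $\chi(\lambda)\perp\psi_\star$ is smooth and $\chi(0)=0$.

Fix a unit vector $e\in\mathbb R^p$ and put $\chi_e=\partial_e\chi(0)$. Since $A=I$, we have $\langle\chi_e|H|\chi_e\rangle=1$. Moreover, $U_\lambda^\dagger\partial_eU_\lambda=Q+Q'$, where $Q=|\chi_e\rangle\langle\psi_\star|-|\psi_\star\rangle\langle\chi_e|$ and $\|Q'\|=O(\rho)$.

For any queried $\theta$, let $|\varphi\rangle=U_\lambda^\dagger|\psi(\theta)\rangle$. Then $f_\lambda=\langle\varphi|H|\varphi\rangle$, and its derivative with respect to $\lambda$ along $e$ is $\langle\varphi|[Q+Q',H]|\varphi\rangle$.

Because $|\psi_\star\rangle\langle\psi_\star|\preceq I-H$, the Cauchy-Schwarz inequality gives

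$$|\langle\varphi|[Q,H]|\varphi\rangle|\le2|\langle\varphi|\psi_\star\rangle|\,|\langle\chi_e|H|\varphi\rangle|\le2\sqrt{f_\lambda(1-f_\lambda)}.$$

Because $H^2\preceq H$, we also have

$$|\langle\varphi|[Q',H]|\varphi\rangle|\le2\|Q'\|\,\|(H-f_\lambda)\varphi\|\le O(\rho)\sqrt{f_\lambda(1-f_\lambda)}.$$

The matrix $\mathcal I$ has rank at most one. Every query, near the optimum or not, therefore satisfies

$$\operatorname{Tr}\mathcal I\le4+O(\rho). \tag{A4}$$

Now use $\operatorname{Tr}Y^{-1}\ge p^2/\operatorname{Tr}Y$ in Eq. (A3), and combine it with Eq. (A2). Letting $N\to\infty$ and then $\rho\to0$ gives $\mathcal K\ge p^2/4$. ∎

**Proof of Theorem 2.** We may assume that $\mathcal K$ is finite. For small $\rho$, Eq. (A1) then gives $\mathbb E\|\theta_k-\theta^\star-\lambda\|^2=O(1/k)=o(b_k^2)$. A query at iteration $k$ thus has $y=b_k(v+o(1))$ in probability.

If $v\ne0$, Eq. (A1) shows that

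$$\mathcal I=4vv^T/\|v\|^2+O(\rho)+o(1)$$

in probability. If $v=0$, Eq. (A4) gives $\mathcal I\preceq(4+O(\rho))I$.

Since $\mathcal I$ is bounded, we may take expectations and average over the iterations:

$$\frac1N\sum_i\mathbb E\,\mathcal I_i\preceq4S+(O(\rho)+o(1))I.$$

Equations (A2) and (A3) now yield Eq. (3). ∎

**Proof of Theorem 4(a).** We apply the same integration by parts on the space of pure states, whose geodesics are $\psi\cos t+\chi\sin t$ for unit $\chi\perp\psi$. For any operator $0\preceq E\preceq I$,

$$\|\nabla\langle E\rangle\|^2=4(\langle E^2\rangle-\langle E\rangle^2)\le4\langle E\rangle(1-\langle E\rangle).$$

Hence $\mathbb E\|\nabla\ln\mathcal L\|^2\le4N$. The infidelity $\epsilon(\psi)$ of a fixed estimate likewise obeys $\|\nabla\epsilon\|^2\le4\epsilon$. Summing its second derivatives over $2n$ orthonormal geodesics gives the Laplacian $4(n-d\epsilon)$.

The space has no boundary and the Haar density is constant. With $\bar\epsilon=\mathbb E\epsilon$, integration by parts for each record gives

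$$4(n-d\bar\epsilon)=-\mathbb E[\nabla\epsilon\cdot\nabla\ln\mathcal L]\le4\sqrt{N\bar\epsilon}.$$

If $\bar\epsilon\le n/d$, squaring yields $n^2\le(N+2nd)\bar\epsilon$. If $\bar\epsilon>n/d$, that inequality is immediate. ∎

## Appendix B: Second moment of the infidelity

We prove that $\mathbb E\epsilon_k^2\le Cn^3/k^{3/2}$, in the notation of Sec. III C. All constants here are universal, and $\asymp$ denotes equality up to such constants.

The difficulty is that the first term of $\mathbb Eh$ in Eq. (15) vanishes at $F=0$, so only noise drives the escape from that point. We construct a Lyapunov function that accounts for this noise.

**Lyapunov function.** Let $s=3/4$ and

$$g(x)=\int_0^1t^{s-1}(1-t)^{-s}e^{-xt}\,dt.$$

Differentiation under the integral gives $(-1)^mg^{(m)}(x)\asymp(1+x)^{-s-m}$ for $x\ge0$ and $m\le3$. Integrating the derivative of $t^s(1-t)^{1-s}e^{-xt}$ gives Kummer's equation,

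$$xg''+(1+x)g'+sg=0.$$

Put $\nu=\mathbb E[W^2(1-W/(2n))]$. Since $W\le n$ and $\mathbb EW^2=2n/(n+1)$, we have $1/2\le\nu\le2$. Define

$$\mu=3k/\nu,\qquad G=\mu^sg(\mu F),\qquad V_k(F)=\epsilon^2G,\qquad Z=F+1/k.$$

Primes on $G$ and $V=V_k$ denote derivatives in $F$. We have $|G^{(m)}|\asymp Z^{-s-m}$. In particular, $G$ is bounded below and $FG$ is bounded above. Also,

$$|V'|\le C\epsilon G/Z,\qquad|V''|\le CG/Z^2,\qquad|V'''|\le CG/Z^3.$$

Kummer's equation becomes $FG''+G'=-\mu(FG'+sG)$, while $k\,\partial_kG=FG'+sG$. Together these give

$$\partial_kG+\frac{2F}{k}G'+\frac{\nu}{k^2}(G'+FG'')=-\frac{3}{2k}G,\qquad FG'+sG=O\Big(\frac{G}{kZ}\Big). \tag{B1}$$

**Moments of one step.** Equation (14) gives $q\le F+W/n$ and $q=W/n-W^2/(2n^2)+O(F)$. Therefore

$$\mathbb E[qw]=\frac{\nu}{n^2}+O\Big(\frac Fn\Big),\qquad\mathbb E[qr^2]=\frac{\nu F\epsilon}{2n^2}+O\Big(\frac{F^2\epsilon}{n}\Big).$$

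Since $D^3=D$, Eq. (15) gives

$$\mathbb Eh^2=4\eta^2\mathbb E[qr^2]+8\eta\tau\,\mathbb E[r^2(w-F)]+\tau^2\mathbb E[q(w-F)^2].$$

It also gives $|h|^3\le CD^2[\eta^3(Fw)^{3/2}+\eta^6(F+w)^3]$. Using the moments of $W$ and $\eta/n=1/k$, we obtain

$$\begin{aligned}
\mathbb Eh&=\frac{2F\epsilon}{k}+\frac{\nu}{k^2}+O\Big(\eta^2F^2+\frac{\eta F}{k}+\frac{\eta^2}{k^2}\Big),\\
\mathbb Eh^2&=\frac{2\nu F\epsilon}{k^2}+O\Big(\frac{\eta\epsilon F^2}{k}+\frac{\eta\epsilon F}{k^2}+\eta^4F^3+\frac{\eta}{k^3}\Big),\\
\mathbb E[(1+W)^4|h|^3]&=O\Big(\frac{\eta^{3/2}\epsilon F^{5/2}}{k^{3/2}}+\frac{\eta^{1/2}\epsilon F^{3/2}}{k^{5/2}}+\eta^6F^4+\frac{\eta^2}{k^4}\Big).
\end{aligned}\tag{B2}$$

**Taylor expansion.** When $D\ne0$, we have $\sqrt{F+h}\ge\cos a_k\sqrt F-\sin a_k\sqrt w$. Hence $F\le4(F+h)+4W/k$, which implies

$$Z+h\ge\frac{Z}{4(1+W)}.$$

Between $F$ and $F+h$, the function $|V'''|$ is therefore at most $C(1+W)^4G/Z^3$.

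Expand $\mathbb EV(F+h)$ to second order. The three error terms in Eq. (B2) are multiplied by $\epsilon G/Z$, $G/Z^2$, and $G/Z^3$, respectively. Every resulting product is $O(\mathcal E)$, where

$$\mathcal E=\frac{\sqrt\eta}{k}V+\eta^2\epsilon FG+\eta^4.$$

For $F\le1/2$, this follows term by term from $G\le4V$, $F\le Z$, $1/k\le Z$, and $ZG\le C$. For $F>1/2$, it follows from $Z\asymp G\asymp1$ and $1/k\le\eta$. The same two cases show that $\epsilon G/k^2=O(\mathcal E)$.

The main terms, and the change of the index $k$, are

$$\begin{aligned}
\frac{2F\epsilon}{k}V'&=\epsilon^2\frac{2F}{k}G'-\frac{5F}{2k}V+O(V/k^2),\\
\frac{\nu}{k^2}(V'+F\epsilon V'')&=\epsilon^2\frac{\nu}{k^2}(G'+FG'')+O(\epsilon G/k^2),\\
V_k-V_{k-1}&=\epsilon^2\partial_kG+O(V/k^2).
\end{aligned}$$

The first line uses the second relation in Eq. (B1). Adding the three lines and using the first relation gives

$$\mathbb EV_k(F+h)\le V_{k-1}(F)-\frac{3}{2k}V-\frac{5F}{2k}V+C\mathcal E. \tag{B3}$$

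**Summation.** The term proportional to $FV$ controls the second part of $\mathcal E$. Indeed, $FG$ is bounded, so maximizing over $\epsilon\in[0,1]$ gives

$$FG\Big(C\eta^2\epsilon-\frac{5\epsilon^2}{2k}\Big)\le C'\min(\eta^2,k\eta^4).$$

The term $\eta^4$ obeys the same bound. Since $V_k=(1+O(1/k))V_{k-1}$, the averages $\bar V_k=\mathbb EV_{k-1}(F_k)$ satisfy

$$\bar V_{k+1}\le\Big(1-\frac{3}{2k}+\frac{C\sqrt n}{k^{3/2}}\Big)\bar V_k+C\min\Big(\frac{n^2}{k^2},\frac{n^4}{k^3}\Big).$$

The sum of $\sqrt n/k^{3/2}$ over $k\ge2n$ is bounded, and $1-3/(2k)\le(k/(k+1))^{3/2}$. For any initial state, $\bar V_{2n}\le Cn^{3/4}$. Iterating the recursion, we find

$$k^{3/2}\bar V_k\le C\Big[n^{9/4}+\sum_{j\le n^2}\frac{n^2}{j^{1/2}}+\sum_{j>n^2}\frac{n^4}{j^{3/2}}\Big]\le C'n^3.$$

Since $G$ is bounded below, $\mathbb E\epsilon_k^2\le C\bar V_k$, which completes the proof. ∎

## References

[1] J. C. Spall, IEEE Trans. Autom. Control **37**, 332 (1992).

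[2] J. C. Spall, IEEE Trans. Autom. Control **45**, 1839 (2000).

[3] J. Gacon, C. Zoufal, G. Carleo, and S. Woerner, Quantum **5**, 567 (2021).

[4] A. Utreras-Alarcón, M. Rivera-Tapia, S. Niklitschek, and A. Delgado, Sci. Rep. **9**, 16143 (2019).

[5] J. Gidi, B. Candia, A. D. Muñoz-Moller, A. Rojas, L. Pereira, M. Muñoz, L. Zambrano, and A. Delgado, *Stochastic optimization algorithms for quantum applications*, arXiv:2203.06044.

[6] C. Ferrie and O. Moussa, Phys. Rev. A **91**, 052306 (2015).

[7] C. Ferrie, Phys. Rev. Lett. **113**, 190404 (2014).

[8] A. W. Harrow and J. C. Napp, Phys. Rev. Lett. **126**, 140502 (2021).

[9] Z. Qin, *From barren plateaus to SPSA optimization in variational quantum eigensolvers*, arXiv:2608.09810.

[10] S. Astete-Morales, M.-L. Cauwet, J. Liu, and O. Teytaud, Theor. Comput. Sci. **617**, 12 (2016).

[11] Q. Yu, Y. Wang, B. Huang, Q. Lei, and J. D. Lee, *Sample complexity for quadratic bandits: Hessian dependent bounds and optimal algorithms*, arXiv:2306.12383.

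[12] J. Zhu, *Hessian inverse approximation as covariance for random perturbation in black-box problems*, arXiv:2011.13166.

[13] R. D. Gill and S. Massar, Phys. Rev. A **61**, 042312 (2000).

[14] L. Zambrano, L. Pereira, S. Niklitschek, and A. Delgado, Sci. Rep. **10**, 12781 (2020).

[15] J. Lumbreras and M. Tomamichel, *Learning pure quantum states in any dimension (almost) without regret*, arXiv:2605.09019.

[16] S. Senge, *LAIF: Autoresearch for the rest of us*, arXiv:2612.01141, Sec. 10.30.23.

[17] E. Oja, J. Math. Biol. **15**, 267 (1982).

[18] M. Hardt and E. Price, *The noisy power method: A meta algorithm with applications*, in Advances in Neural Information Processing Systems 27 (2014).

[19] R. D. Gill and B. Y. Levit, Bernoulli **1**, 59 (1995).
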